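\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Av}{\mathbf E}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inr}[1]{\langle #1\rangle}
\DeclareMathOperator{\pen}{pen}

\begin{document}

\title{High-dimensional additive hazards models\\ without restricted eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sparse estimation in the additive hazards model, for $n$ counting processes and a dictionary of $M$ functions. Ga\"iffas and Guilloux proved that, with probability $1-O(e^{-x})$, a data-driven Lasso satisfies a sharp oracle inequality with a remainder of order $\mu^2s(\log M+x)/n$, where $s$ is the sparsity and $1/\mu$ is a restricted eigenvalue. We construct a fully data-driven estimator whose remainder, for bounded intensities, is of order $(s\log(eM/s)+x)/n$. This holds for all $n$, $M$ and $s$, with leading constant one and with no assumption on the dictionary. A lower bound for right-censored data shows that the rate is optimal. The estimator is not computationally efficient.
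\end{abstract}

\section{Introduction}

Survival studies in genomics record thousands of covariates on a few hundred patients, whose survival times are often censored. A common model for such data is the additive hazards model \cite{aalen,linying}, in which a patient with covariates $X$ has hazard rate $\lambda_0(t)+h_0(X)$. The baseline $\lambda_0$ is a nuisance parameter. One looks for a sparse approximation $h_\beta=\sum_{j\le M}\beta_jh_j$ of $h_0$ in a large dictionary.

Ga\"iffas and Guilloux \cite{GG} studied this problem for $n$ i.i.d.\ counting processes. They introduced a Lasso with data-driven weights $\hat w_j$ and proved, in their Theorem~2, that with probability at least $1-29e^{-x}$,
\begin{equation}\label{eq:GG}
\norm{h_{\hat\beta}-h_0}_n^2\le\inf_\beta\Big\{\norm{h_\beta-h_0}_n^2+\frac94\,\mu_3(\beta)^2\sum_{j:\beta_j\ne0}\hat w_j^2\Big\}.
\end{equation}
Here $\norm\cdot_n$ is the empirical norm \eqref{eq:norm}, $\hat w_j^2$ is of order $(\log M+x)/n$, and $1/\mu_3(\beta)$ is a restricted eigenvalue of the random Gram matrix. For an $s$-sparse $\beta$, the remainder is thus of order $\mu_3(\beta)^2s(\log M+x)/n$. It deteriorates when the covariates are strongly correlated, and it can be infinite.

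For the additive model, concave penalties were later studied in \cite{linlv} and weighted Lasso estimators in \cite{zszh}. The Cox model is considered in \cite{huang,lemler}, and multivariate point processes in \cite{hrr}. The fast rates in these papers all require a condition on a Gram or Hessian matrix. Model selection and aggregation for intensities with covariates are studied in \cite{cgg,GG09}, under boundedness or structural conditions on the models.

More is known in Gaussian regression with a fixed design. Slope attains the rate $s\log(eM/s)/n$ under a restricted eigenvalue condition \cite{blt}. Sparsity pattern aggregation satisfies sharp oracle inequalities with no condition on the design, in expectation \cite{rt} and in deviation \cite{drxz}. These arguments do not carry over to counting processes. The norm $\norm\cdot_n$ depends on the outcomes, so one cannot condition on the Gram matrix. The noise has Poisson tails, while $h_\beta$ is unbounded. Finally, the noise level is unknown. Our contributions are the following.

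\emph{First contribution.} For bounded intensities, we replace the remainder in \eqref{eq:GG} by
\[
C\,\frac{s\log(eM/s)+x}{n}.
\]
The restricted eigenvalue disappears, $\log M$ becomes $\log(eM/s)$, and $x$ is no longer multiplied by $s$. As in \cite{GG}, the leading constant is one, the bound is uniform in $\beta$, and the only tuning parameter is $x$. To our knowledge, this is the first such inequality for a survival model.

\emph{Second contribution.} We show that this remainder is optimal in $s$, $M$, $n$ and $x$, already for i.i.d.\ right-censored data.

\emph{Third contribution.} When $M\ge n$, a simpler estimator attains the same rate with no independence between individuals. We also study the role of the bound $L$ on the intensity. The remainder is linear in $L$ in high dimension, and we prove that it cannot be linear in $L$ in general.

Section~\ref{sec:model} presents the model and Section~\ref{sec:construction} the estimators. The oracle inequalities and lower bounds are in Section~\ref{sec:oracle}. Section~\ref{sec:tools} states the two main tools, and Section~\ref{sec:proofs} contains the proofs.

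\section{The additive Aalen model}\label{sec:model}

Let $n\ge2$ and $[n]=\{1,\dots,n\}$. On a space with a filtration $(\mathcal F_t)_{0\le t\le1}$, we observe $(X_i,N^i,Y^i)$ for $i\in[n]$. The covariates $X_i$ are $\mathcal F_0$-measurable, and the processes $Y^i$ are predictable with values in $[0,1]$. The $N^i$ are counting processes with no common jump and with intensities
\[
\alpha_0(t,X_i)Y^i_t,\qquad \alpha_0(t,X_i)=\lambda_0(t)+h_0(X_i)\ge0.
\]
For right-censored data, $N^i$ jumps at the observed failure time and $Y^i$ is the at-risk indicator \cite{abgk}.

The individuals are called \emph{independent} if $(\mathcal F_t)$ is generated by $n$ independent filtrations, the $i$-th of which carries $(X_i,N^i,Y^i)$. This includes the i.i.d.\ sampling of \cite{GG}. Our upper bounds hold conditionally on the covariates, which we therefore treat as fixed. We assume that
\[
L=1\vee\max_{i}\sup_{t\le1}\alpha_0(t,X_i)
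\]
is finite. It is not known to the statistician.

A function $h$ is identified with the vector $(h(X_i))_i\in\R^n$. The dictionary $h_1,\dots,h_M$ is arbitrary, and $|\beta|_0$ is the number of nonzero coordinates of $\beta\in\R^M$. For $B\subset[n]$ and $u\in\R^n$, with the convention $0/0=0$, let
\[
Y^B_t=\sum_{i\in B}Y^i_t,\quad \bar u_B(t)=\sum_{i\in B}\frac{Y^i_t}{Y^B_t}u_i,\quad Q_B(u)=\int_0^1\sum_{i\in B}(u_i-\bar u_B(t))^2Y^i_t\,dt .
\]
We write $Q_B(u,v)$ for the associated bilinear form, and $Q=Q_{[n]}$. The loss is that of \cite{GG}, namely
\begin{equation}\label{eq:norm}
\norm u_n^2=Q(u)/n .
\end{equation}

\section{Construction of an aggregation procedure}\label{sec:construction}

\subsection{A least-squares functional on pairs}

The loss involves only differences between individuals, and we shall truncate these differences. An \emph{array} is an antisymmetric $n\times n$ matrix. For $u\in\R^n$, let $\nabla u$ be the array $(u_i-u_j)$. Put $G=\nabla h_0$, so that $|G_{ij}|\le L$. The map $\psi_b$ clips each entry of an array to $[-b,b]$. Define
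\[
w^B_{ij}=\int_0^1\frac{Y^i_tY^j_t}{Y^B_t}\,dt,\qquad \inr{K,K'}_B=\sum_{i<j\in B}w^B_{ij}K_{ij}K'_{ij},
\]
so that $\norm{\nabla u}_B^2=Q_B(u)$. With $H^i_t=\sum_{j\in B}K_{ij}Y^j_t/Y^B_t$, set
\[
S_B(K)=\sum_{i\in B}\int_0^1H^i_t\,dN^i_t,\qquad \hat V_B(K)=\sum_{i\in B}\int_0^1(H^i_t)^2\,dN^i_t .
\]
Antisymmetry gives $\sum_{i\in B}H^i_tY^i_t=0$, so the baseline cancels:
\begin{equation}\label{eq:comp}
\sum_{i\in B}\int_0^1H^i_t\,\alpha_0(t,X_i)Y^i_t\,dt=\inr{K,G}_B .
\end{equation}
The noise term is $Z_B(K)=S_B(K)-\inr{K,G}_B$, and $\hat V_B(K)$ is its optional variation. For $B=[n]$ and $K=\nabla h$, the quantity $\norm K_B^2-2S_B(K)$ is $n$ times the criterion of \cite{linying,GG}.

\subsection{Aggregation with a data-driven penalty}\label{sec:agg}

For $I\subset[n]$, let $\Av_I$ be the average over all subsets $A\subset I$, with $B$ standing for $I\setminus A$. The procedure has two versions:
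\begin{itemize}
\item the \emph{split} version, for independent individuals, in which $\Av=\Av_{[n]}$;
\item the \emph{unsplit} version, in which $\Av$ is evaluation at $A=\emptyset$, $B=[n]$.
\end{itemize}
For a family of arrays $K=(K^A)_A$, put $\norm K_*^2=\Av\norm{K^A}_B^2$. Define $\inr{\cdot,\cdot}_*$, $S_*$, $\hat V_*$ and $Z_*$ by averaging in the same way. A single array is viewed as a constant family.

A quantity is \emph{$A$-measurable} if it depends only on the covariates and on $(N^i,Y^i)_{i\in A}$. The input of the procedure is a countable set $\Gamma$, deterministic weights $\ell(\gamma)$ with $\sum_{\gamma\in\Gamma} e^{-\ell(\gamma)}\le1$, and $A$-measurable vectors $f^A_\gamma\in\R^n$. A \emph{rule} is a map $\pi:A\mapsto\pi(A)\in\Gamma$, and we put
\[
F_\pi=(\nabla f^A_{\pi(A)})_A,\qquad \ell(\pi)=\Av\,\ell(\pi(A)).
\]
A \emph{level} is an element of $\{1,2,4,\dots\}$. Fix $x>0$. To levels $b_0\le b$ and rules $\pi,\pi'$, associate
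\begin{equation}\label{eq:test}
T=\psi_bF_\pi-\psi_{b_0}F_{\pi'},\qquad D=\ell(\pi)+\ell(\pi')+2\log b+x .
\end{equation}
The noise level is estimated by the smallest level $\hat L$ such that
\begin{equation}\label{eq:Lhat}
\hat V_*(T)\le2\hat L\norm T_*^2+(16b)^2D\qquad\text{for all }b_0\le b,\ \pi,\ \pi'.
\end{equation}
For each $m=(b,\pi)$ with $b\ge\hat L$, let
\[
K_m=\psi_bF_\pi,\qquad \pen(m)=192\,b\,(\ell(\pi)+\log b+x).
\]
Let $\theta$ range over finitely supported probability vectors with rational entries, indexed by these $m$. Put $K_\theta=\sum_m\theta_mK_m$, $R(K)=\norm K_*^2-2S_*(K)$, and
\[
\Phi(\theta)=\tfrac12R(K_\theta)+\sum_m\theta_m\big(\tfrac12R(K_m)+\pen(m)\big).
\]
Choose $\hat\theta$ with $\Phi(\hat\theta)\le\inf\Phi+1$, and set $\hat K=K_{\hat\theta}$. If $\hat L$ or $\hat\theta$ does not exist, set $\hat K=0$. The criterion $\Phi$ is that of $Q$-aggregation \cite{drz,drxz}. We add to it the selection of the clipping level, the estimate $\hat L$, and the average over splits.

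\subsection{The candidates}\label{sec:cand}

For a nonempty $J\subset[M]$, write $d=|J|$, $V_J=\mathrm{span}(h_j:j\in J)$ and $D_J=d\log(e^3M/d)$. Let $v^A_1,\dots,v^A_d$ be a maximal $Q_A$-orthonormal system in $V_J$, obtained by Gram--Schmidt and padded with zero vectors. Its dependence on $J$ is left implicit. For $z\in\R^d$ and $u\in\R^n$, put
\[
z\cdot v^A=\sum_kz_kv^A_k,\qquad a^A(u)=(Q_A(u,v^A_k))_{k\le d}.
\]
Thus $a^A(u)\cdot v^A$ is a $Q_A$-projection of $u$ on $V_J$.

For $a\in\R^d$, let $\zeta(a)\in\Z^d$ have independent coordinates $\zeta_k\in\{\lfloor a_k\rfloor,\lceil a_k\rceil\}$ with means $a_k$. Expectation over this rounding is denoted by $\Av'$. Each $\zeta_k$ has variance at most $1$, and $\Av'|\zeta(a)|_1=|a|_1$.

\emph{Pilot estimators.} For $I\subset[n]$ and $u\in V_J$, define
\[
\hat\varphi_I(u)=2\,\Av_I\Av'\,S_B\Big(\psi_1\nabla\big(\zeta(a^A(u))\cdot v^A\big)\Big).
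\]
This is a smoothed and truncated estimate of $Q_I(u,h_0)$, in the spirit of \cite{cg}. Let $\tilde f_{I,J}$ be the minimizer of least Euclidean norm of
\[
f\in V_J\ \longmapsto\ \sup\big\{|\hat\varphi_I(u)-Q_I(u,f)|:\ u\in V_J,\ Q_I(u)\le d\big\}.
\]
It exists because this function is finite, convex, and coercive modulo the kernel of $Q_I$. It is $I$-measurable.

\emph{The estimator $\hat h$.} Apply the split version with
\[
\gamma=(J,z),\quad z\in\Z^{d},\qquad f^A_\gamma=\tilde f_{A,J}+z\cdot v^A,\qquad \ell(\gamma)=D_J+|z|_1 .
\]
We have $\sum_\gamma e^{-\ell(\gamma)}\le1$, since $\binom Md\le(eM/d)^d$ and $\sum_{z\in\Z^d}e^{-|z|_1}\le e^d$. Let $\hat h\in\R^n$ solve
\begin{equation}\label{eq:hhat}
Q(\hat h,u)=2\inr{\hat K,\nabla u}_*\qquad\text{for all }u\in\R^n.
\end{equation}
A solution exists, because the right-hand side vanishes when $Q(u)=0$.

\emph{The estimator $\check h$.} Haussler \cite[Corollary~3]{haussler} proved that a class of $[0,1]$-valued functions of pseudo-dimension at most $d$ has an $\epsilon$-net in $L^1(P)$ of size at most $e(d+1)(2e/\epsilon)^d$, for any probability $P$ and any $\epsilon\in(0,1]$. For a level $b$, the functions $(i,j)\mapsto((\psi_b\nabla f)_{ij}+b)/(2b)$, $f\in V_J$, form such a class, being monotone images of a vector space of dimension at most $d$. Take $P$ uniform on the pairs $i<j$ and $\epsilon=1\wedge(d/(nb))^2$. We obtain a set $\mathcal N_{J,b}\subset V_J$ of size at most $e(d+1)(2e)^d(1\vee nb/d)^{2d}$ such that
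\begin{equation}\label{eq:net}
\min_{f'\in\mathcal N_{J,b}}\ \sum_{i<j}|(\psi_b\nabla f-\psi_b\nabla f')_{ij}|\le d^2/b\qquad\text{for all }f\in V_J .
\end{equation}
Apply the unsplit version with $\gamma=(J,b,f')$, $f'\in\mathcal N_{J,b}$, $f^\emptyset_\gamma=f'$ and $\ell(\gamma)=D_J+\log(2b|\mathcal N_{J,b}|)$. Let $\check h$ be such that $\nabla\check h$ is a $\norm\cdot_{[n]}$-projection of $\hat K$ on $\{\nabla u:u\in\R^n\}$.

\section{Oracle inequalities}\label{sec:oracle}

Throughout, $C$ denotes a numerical constant. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that the individuals are independent, and let $x>0$. With probability at least $1-9e^{-x}$, for all $s\in[M]$,
\[
\norm{\hat h-h_0}_n^2\le\inf_{|\beta|_0\le s}\norm{h_\beta-h_0}_n^2+CL\,\frac{s\log(eM/s)+Ls+x}{n}.
\]
\end{theorem}

No condition is placed on the Gram matrix, on the size of the $h_j$ or of $\beta$, or on the at-risk processes. The same estimator also improves the slow rate $|\beta|_1\sqrt{(\log M+x)/n}$ of \cite[Theorem~1]{GG}. Write $|\beta|_{1,n}=\sum_j|\beta_j|\,\norm{h_j}_n$.

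\begin{corollary}\label{cor}
On the event of Theorem~\ref{thm:main}, for all $\beta\in\R^M$ and $s\in[M]$,
\[
\norm{\hat h-h_0}_n^2\le\norm{h_\beta-h_0}_n^2+\frac{|\beta|_{1,n}^2}{s}+CL\,\frac{s\log(eM/s)+Ls+x}{n}.
\]
\end{corollary}

For bounded $L$ and $0<\sqrt n\,|\beta|_{1,n}\le M$, optimizing over $s$ gives a remainder of order
\[
|\beta|_{1,n}\sqrt{\frac1n\log\Big(e+\frac{M}{\sqrt n\,|\beta|_{1,n}}\Big)}+\frac{\log(eM)+x}{n}.
\]
The next result allows each $Y^i$ to depend on the past of all individuals, as happens under adaptive censoring.

\begin{theorem}\label{thm:dep}
Let $x>0$. Without assuming independence, with probability at least $1-6e^{-x}$, for all $s\in[M]$,
\[
\norm{\check h-h_0}_n^2\le\inf_{|\beta|_0\le s}\norm{h_\beta-h_0}_n^2+CL\,\frac{s\log\big(e(M\vee nL)/s\big)+x}{n}.
\]
\end{theorem}

We turn to lower bounds.

\begin{theorem}\label{thm:lower}
There is a numerical constant $c>0$ with the following property. Let $L\ge1$, $M\ge2$, $s\in[M]$ and $x\ge3$ satisfy $s\log(eM/s)+x\le cn$. There are a law for the covariates and a $\{0,1\}$-valued dictionary such that, for i.i.d.\ survival times censored at time $1$ and any estimator $h^*$,
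\[
\sup_\beta\ \P_\beta\Big(\norm{h^*-h_\beta}_n^2\ge cL\,\frac{s\log(eM/s)+x}{n}\Big)\ge e^{-x}.
\]
Here $\P_\beta$ corresponds to $\alpha_0=L/2+h_\beta$, and the supremum is over $|\beta|_0\le s$ with $0\le h_\beta\le L/2$.
\end{theorem}

Hence Theorem~\ref{thm:main} is optimal for bounded $L$. When $s\log(eM/s)+x>cn$, the zero estimator already has loss at most $L^2$. The dependence on $L$ is also optimal when $L\le\log(eM/s)$, by Theorem~\ref{thm:main}, and when $M\ge nL$, by Theorem~\ref{thm:dep}. One might hope to delete the term $Ls$ from Theorem~\ref{thm:main} altogether. This is impossible.

\begin{theorem}\label{thm:lil}
Let $n=2$, $M=1$, $X_1=0$, $X_2=1$ and $h_1(X)=X$. Suppose that an estimator $h^*$, possibly depending on $L$, satisfies $\P(\norm{h^*-h_0}_n^2\le\varrho L)\ge3/4$ in every model with independent individuals, $h_0\in\R h_1$ and $\alpha_0\le L$. Then $\varrho\ge c\log\log L$ for all large $L$, where $c>0$ is a numerical constant.
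\end{theorem}

We do not determine the exact dependence on $L$ when both $L\gg\log(eM/s)$ and $M\ll nL$.

\begin{remark}
The Lasso of \cite{GG} solves a convex program, and \eqref{eq:GG} does not require a bounded baseline. Our estimators search over all supports, and $\hat h$ also averages over all splits, so they should be seen as statistical benchmarks. In Gaussian regression, under a complexity assumption, polynomial-time methods with sparse output cannot avoid the restricted eigenvalue \cite{zwj}.
\end{remark}

\begin{remark}
We estimate the values of $h_0$ at the observed covariates, which are all that the loss involves. The estimates need not be of the form $h_\beta$. If $h_0$ lies in the span of the dictionary, projecting on this span for $\norm\cdot_n$ does not increase the loss and gives an estimator $h_{\hat\beta}$ with the same guarantees.
\end{remark}

\section{An exponential inequality and a leave-one-out inequality}\label{sec:tools}

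The noise is controlled through its optional variation, as in \cite{GG}. We use a bound of the type found in \cite{fgl}, stated as an exponential moment so that it can be averaged over splits. For $\kappa>0$, put
\[
\xi_B(K,\kappa)=\max\Big\{\frac{|Z_B(K)|}{\kappa}-\frac{\hat V_B(K)}{\kappa^2},\ \frac{\hat V_B(K)-2L\norm K_B^2}{\kappa^2}\Big\}.
\]

\begin{proposition}\label{prop:exp}
Let $A$ and $B$ be disjoint, and assume that $A=\emptyset$ or that the individuals are independent. If $K$ is an $A$-measurable array with $|K_{ij}|\le\kappa/2$, then $\E\exp\xi_B(K,\kappa)\le3$.
\end{proposition}

The second tool is deterministic and takes the place of the restricted eigenvalue condition. It says that, after truncation and on average over splits, the geometry seen on $A$ is adequate on $B$.

\begin{proposition}\label{prop:loo}
Let $I\subset[n]$, $c>0$, $d\ge1$, and let $V\subset\R^n$ be a subspace of dimension at most $d$. For $A\subset I$, let $f_A$ be any minimizer of $Q_A(f-h_0)$ over $V$. Put $r_A=f_A-h_0$ and
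\[
\sigma^A_{ij}=\sup\{|u_i-u_j|:\ u\in V,\ Q_A(u)\le1\}\in[0,\infty].
\]
Then, whatever the paths $Y^i$,
\begin{align}
\Av_I\sum_{i<j\in B}w^B_{ij}\big((\sigma^A_{ij})^2\wedge1\big)&\le5d,\label{eq:looA}\\
\Av_I\sum_{i<j\in B}w^B_{ij}\big((\nabla r_A)_{ij}^2\wedge c^2\big)&\le\tfrac12\inf_{f\in V}Q_I(f-h_0)+58c^2d.\label{eq:looB}
\end{align}
\end{proposition}

Inequality \eqref{eq:looB} adapts the leave-one-out analysis of Forster and Warmuth \cite{fw}, and that of truncated least squares by Mourtada, Va\v skevi\v cius and Zhivotovskiy \cite{mvz}. The latter paper also combines truncation, covering and aggregation, for out-of-sample regression with a known moment bound and with a logarithmic loss in deviation. Here, removing an individual is not a rank-one perturbation, since the centering $\bar u_A(t)$ varies in time and couples all individuals.

\section{Proofs}\label{sec:proofs}

\subsection{Splitting the empirical norm}

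\begin{lemma}\label{lem:split}
The quadratic form $\Delta_I=Q_I-2\Av_IQ_A=Q_I-2\Av_IQ_B$ satisfies $0\le\Delta_I\le Q_I$ and $\Delta_I(h_0)\le L^2$.
\end{lemma}

\begin{proof}
Centering at $\bar u_I(t)$ in place of $\bar u_A(t)$ can only increase $Q_A(u)$. Each $i\in I$ belongs to $A$ with probability $1/2$, so $2\Av_IQ_A\le Q_I$.

Given that $i,j\in A$, the mean of $Y^A$ is at most $Y^I/2+1$. By Jensen's inequality, $2\Av_I[\mathbf 1(i,j\in A)/Y^A]\ge1/(Y^I+2)$ whenever $Y^iY^j>0$. Since $\sum_{i<j\in I}Y^iY^j\le(Y^I)^2/2$, we get
\[
\Delta_I(h_0)\le L^2\int_0^1\sum_{i<j\in I}Y^iY^j\Big(\frac1{Y^I}-\frac1{Y^I+2}\Big)dt\le L^2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exp}}

Enlarge the filtration by revealing at time $0$ the whole history of the individuals in $A$. By independence, the intensities of $(N^i)_{i\in B}$ are unchanged. The processes $H^i$ are now predictable, and $|H^i|\le\kappa/2$. For bounded predictable $\phi^i\ge-1/2$,
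\[
\exp\Big(\sum_{i\in B}\int_0^1\log(1+\phi^i)\,dN^i-\sum_{i\in B}\int_0^1\phi^i\alpha_0(t,X_i)Y^i\,dt\Big)
\]
is the terminal value of a nonnegative stochastic exponential, so its mean is at most $1$.

Take $\phi^i=\pm H^i/\kappa$. Using \eqref{eq:comp} and $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, we get $\E\exp(\pm Z_B/\kappa-\hat V_B/\kappa^2)\le1$.

Next take $\phi^i=\exp((H^i/\kappa)^2)-1\le2(H^i/\kappa)^2$. At each time,
\[
\sum_{i\in B}Y^i(H^i)^2=\sum_{i<j\in B}\frac{Y^iY^j}{Y^B}K_{ij}(H^i-H^j)=\sum_{i<j\in B}\frac{Y^iY^j}{Y^B}(H^i-H^j)^2 .
\]
The Cauchy--Schwarz inequality then gives $\sum_i\int(H^i)^2Y^i\,dt\le\norm K_B^2$. Hence $\E\exp((\hat V_B-2L\norm K_B^2)/\kappa^2)\le1$. Adding the three bounds proves the claim. \qed

\subsection{Proof of Proposition~\ref{prop:loo}}

\emph{From pairs to individuals.} Let $(p_i)_{i\in B}$ be real numbers, or linear forms on $V$ with the norm $|p|\in[0,\infty]$ dual to $Q_A^{1/2}$. At each time,
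\begin{equation}\label{eq:pair}
\sum_{i<j\in B}\frac{Y^iY^j}{Y^B}\big(|p_i-p_j|^2\wedge c^2\big)\le\sum_{i\in B}Y^i\big(|p_i|^2\wedge c^2\big).
\end{equation}
Indeed, let $B'=\{i\in B:|p_i|\le c\}$. The pairs not contained in $B'$ have total weight at most $\sum_{i\in B\setminus B'}Y^i$. The $p_i$ with $i\in B'$ lie in a Euclidean space, so the other pairs contribute at most $\sum_{i\in B'}Y^i|p_i|^2$.

Apply \eqref{eq:pair} with $c=1$ to the forms $u\mapsto u_i-\bar u_A(t)$, and with general $c$ to their values at $u=r_A$. Then use the identity
\[
\Av_I\sum_{i\in B}g(i,A)=\Av_I\sum_{i\in A}g(i,A\setminus i),
\]
valid for any function $g$. For a fixed $A$ and $i\in A$, write
\[
\partial_iu(t)=u_i-\bar u_{A\setminus i}(t),\qquad \varsigma_i(t)=\sup\{|\partial_iu(t)|:u\in V,\ Q_{A\setminus i}(u)\le1\}.
\]
By Lemma~\ref{lem:split}, $\Av_IQ_A(r_A)\le\frac12Q_I(f-h_0)$ for all $f\in V$. So it suffices to prove, for each $A$, that
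\begin{align}
\sum_{i\in A}\int(\varsigma_i^2\wedge1)\,Y^i\,dt&\le5d,\label{eq:goalA}\\
\sum_{i\in A}\int\big((\partial_ir_{A\setminus i})^2\wedge c^2\big)Y^i\,dt&\le Q_A(r_A)+58c^2d.\label{eq:goalB}
\end{align}

\emph{Leverages.} Put $q_i=Y^{A\setminus i}/Y^A$ and $d\nu_i=q_iY^i\,dt$. Let $\norm\cdot_i$ and $\inr{\cdot,\cdot}_i$ refer to $L^2(\nu_i)$. The measure $\nu_i$ has mass at most $1$, and
\begin{equation}\label{eq:mass}
\sum_{i\in A}(1-q_i)Y^i=\sum_{i\in A}(Y^i)^2/Y^A\le1 .
\end{equation}
The update formula for a weighted variance and Jensen's inequality give
\begin{equation}\label{eq:update}
Q_A(u)-Q_{A\setminus i}(u)=\norm{\partial_iu}_i^2\le\sum_{j\in A}w^A_{ij}(u_i-u_j)^2 .
\end{equation}
Let $(v_k)$ be a maximal $Q_A$-orthonormal system in $V$, and set $\eta_i=\sum_k\norm{\partial_iv_k}_i^2$. By \eqref{eq:update}, $\sum_i\eta_i\le2d$, and $\partial_iu=0$ $\nu_i$-a.e.\ whenever $Q_A(u)=0$. Hence $\norm{\partial_iu}_i^2\le\eta_iQ_A(u)$ on $V$. In particular, if $\eta_i\le1/2$, then $Q_{A\setminus i}\ge Q_A/2$ on $V$.

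\emph{Proof of \eqref{eq:goalA}.} If $\eta_i\le1/2$, then $\varsigma_i^2\le2\sum_k(\partial_iv_k)^2$ $\nu_i$-a.e. So $\int(\varsigma_i^2\wedge1)\,d\nu_i\le2\eta_i$, and this bound is trivial if $\eta_i>1/2$. By \eqref{eq:mass}, the left-hand side of \eqref{eq:goalA} is at most $4d+1$.

\emph{Proof of \eqref{eq:goalB}.} Write $r=r_A$, and define
\begin{gather*}
\chi_i(t)=(|r_i-\bar r_A(t)|-c)_+,\qquad y_i=\int\sum_{j\in A}\frac{Y^iY^j}{Y^A}(\chi_i^2+\chi_j^2)\,dt,\\
\Sigma=\sum_{i\in A}\int\big((r_i-\bar r_A)^2-c^2\big)_+Y^i\,dt .
\end{gather*}
Then $\sum_iy_i=2\sum_i\int\chi_i^2Y^i\,dt\le2\Sigma$. Since $|r_i-r_j|\le2c+\chi_i+\chi_j$, \eqref{eq:update} gives $\norm{\partial_ir}_i^2\le12c^2+3y_i$.

Suppose that $\eta_i\le1/2$, and let $\delta=f_{A\setminus i}-f_A\in V$. The normal equations are $Q_{A\setminus i}(\delta,r+\delta)=0$ and $Q_A(\delta,r)=0$. Therefore
\[
\tfrac12Q_A(\delta)\le Q_{A\setminus i}(\delta)=-Q_{A\setminus i}(\delta,r)=\inr{\partial_i\delta,\partial_ir}_i .
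\]
With $\norm{\partial_i\delta}_i^2\le\eta_iQ_A(\delta)$, this gives $\norm{\partial_i\delta}_i\le2\eta_i\norm{\partial_ir}_i$. The map $y\mapsto y^2\wedge c^2$ is $2c$-Lipschitz, so
\begin{align*}
\int\big((\partial_ir_{A\setminus i})^2\wedge c^2\big)d\nu_i-\int\big((\partial_ir)^2\wedge c^2\big)d\nu_i
&\le4c\,\eta_i\big(4c+\sqrt{3y_i}\big)\\
&\le28c^2\eta_i+y_i/2 .
\end{align*}
The final bound also holds if $\eta_i>1/2$, because the left-hand side is at most $c^2$.

Finally, $q_i\partial_ir=r_i-\bar r_A$ when $Y^A>0$, and so
\[
q_i\big((\partial_ir)^2\wedge c^2\big)\le\big((r_i-\bar r_A)^2\wedge c^2\big)+(1-q_i)c^2 .
\]
By \eqref{eq:mass}, it follows that $\sum_i\int((\partial_ir)^2\wedge c^2)\,d\nu_i\le Q_A(r)-\Sigma+c^2$. We use \eqref{eq:mass} once more to pass from $Y^i\,dt$ to $\nu_i$. The left-hand side of \eqref{eq:goalB} is then at most
\[
c^2+(Q_A(r)-\Sigma+c^2)+56c^2d+\Sigma\le Q_A(r)+58c^2d.\qed
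\]

\subsection{Preliminary results for the oracle inequalities}

Let $\bar L$ be the smallest level with $\bar L\ge L$, so that $\bar L<2L$.

\begin{lemma}\label{lem:agg}
In both versions of the procedure of Section~\ref{sec:agg}, with probability at least $1-6e^{-x}$, every rule $\pi$ satisfies
\[
\norm{\hat K-G}_*^2\le\norm{\psi_{\bar L}F_\pi-G}_*^2+384\bar L\,(\ell(\pi)+\log\bar L+x)+2 .
\]
\end{lemma}

\begin{proof}
For each $A$, let
\[
W_A=\sum_{b_0\le b}\ \sum_{\gamma,\gamma'}b^{-2}e^{-\ell(\gamma)-\ell(\gamma')}\exp\xi_B\big(\psi_b\nabla f^A_\gamma-\psi_{b_0}\nabla f^A_{\gamma'},16b\big).
\]
By Proposition~\ref{prop:exp}, $\E W_A\le3\sum_{k\ge0}(k+1)4^{-k}\le6$. By the inequalities of Jensen and Markov, $\Av\log W_A\le\log\Av W_A\le x$ with probability at least $1-6e^{-x}$. We work on this event.

Each term of $W_A$ is at most $W_A$. Taking logarithms and averaging over $A$, we find that every $(T,D)$ in \eqref{eq:test} satisfies
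\[
|Z_*(T)|\le\frac{\hat V_*(T)}{16b}+16bD,\qquad \hat V_*(T)\le2L\norm T_*^2+(16b)^2D .
\]
The second inequality shows that $\hat L$ exists and that $\hat L\le\bar L$. The first one and \eqref{eq:Lhat} give
\begin{equation}\label{eq:ZT}
2|Z_*(T)|\le\tfrac14\norm T_*^2+64bD\qquad\text{whenever }b\ge\hat L .
\end{equation}

Consider $m=(b,\pi)$ and $m'=(b',\pi')$ with $\hat L\le b\le b'$. Write $K_{m'}-K_m=T_1+T_2$, where
\[
T_1=\psi_bF_{\pi'}-\psi_bF_\pi,\qquad T_2=\psi_{b'}F_{\pi'}-\psi_bF_{\pi'} .
\]
The point of this decomposition is that the larger level $b'$ does not multiply $\ell(\pi)$. Where an entry of $T_2$ is nonzero, that of $\psi_bF_{\pi'}$ equals $\pm b$ with the same sign. So $T_1T_2\ge0$ entrywise, and $\norm{T_1}_*^2+\norm{T_2}_*^2\le\norm{K_{m'}-K_m}_*^2$. Apply \eqref{eq:ZT} to $T_1$ at level $b$ and to $T_2$ at level $b'$. Since $b\,\ell(\pi')\le b'\ell(\pi')$, we obtain
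\begin{equation}\label{eq:pairwise}
2|Z_*(K_{m'}-K_m)|\le\tfrac14\norm{K_{m'}-K_m}_*^2+\pen(m)+\pen(m').
\end{equation}
By symmetry, this holds for all $m$ and $m'$.

Fix $m$, let $\delta_m$ be the unit mass at $m$, and put $\mathrm{var}(\theta)=\sum_{m'}\theta_{m'}\norm{K_{m'}-K_\theta}_*^2$. We have
\begin{gather*}
\Phi(\theta)=\norm{K_\theta-G}_*^2-\norm G_*^2-2Z_*(K_\theta)+\tfrac12\mathrm{var}(\theta)+\sum_{m'}\theta_{m'}\pen(m'),\\
\sum_{m'}\theta_{m'}\norm{K_{m'}-K_m}_*^2=\mathrm{var}(\theta)+\norm{K_\theta-K_m}_*^2 .
\end{gather*}
Averaging \eqref{eq:pairwise} over $m'$ with weights $\theta$ therefore gives
\begin{equation}\label{eq:Phi}
\Phi(\theta)-\Phi(\delta_m)\ge\norm{K_\theta-G}_*^2-\norm{K_m-G}_*^2-\tfrac14\norm{K_\theta-K_m}_*^2-2\pen(m).
\end{equation}
The right-hand side is bounded below in $\theta$, so $\hat\theta$ exists. Moreover, $\Phi(\theta)-\frac12\norm{K_\theta}_*^2$ is linear in $\theta$. Hence the inequality $\Phi(\hat\theta)\le\Phi((\hat\theta+\delta_m)/2)+1$ reads
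\[
\Phi(\hat\theta)-\Phi(\delta_m)\le2-\tfrac14\norm{\hat K-K_m}_*^2 .
\]
Combine this with \eqref{eq:Phi} at $\theta=\hat\theta$, and take $m=(\bar L,\pi)$.
\end{proof}

The next lemma shows that, on average, the pilot estimators are few lattice steps away from the projections of $h_0$. This is what avoids a factor $\log n$ in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:pilot}
Assume that the individuals are independent. With probability at least $1-3e^{-x}$, every nonempty $J\subset[M]$ satisfies
\[
\Av_{[n]}\,\big|a^A(h_0-\tilde f_{A,J})\big|_1\le90L|J|+16D_J+16x .
\]
\end{lemma}

\begin{proof}
For disjoint $A$ and $B$, let
\[
W_{A,B}=\sum_{J,z}e^{-D_J-|z|_1}\exp\xi_B\big(\psi_1\nabla(z\cdot v^A),2\big),
\]
and put $\Lambda_I=\Av_I\log W_{A,B}$. Proposition~\ref{prop:exp} gives $\E W_{A,B}\le3$. So, with probability at least $1-3e^{-x}$, the average of $\Lambda_I$ over $I\subset[n]$ is at most $x$. The definition of $\xi_B$ gives $|Z_B(K)|\le L\norm K_B^2+4\xi_B(K,2)$. For $K=\psi_1\nabla(z\cdot v^A)$, this yields
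\begin{equation}\label{eq:pilotnoise}
|Z_B(K)|\le L\norm K_B^2+4\big(D_J+|z|_1+\log W_{A,B}\big).
\end{equation}

Fix $I$, $J$, and $u\in V_J$ with $Q_I(u)\le d=|J|$. For $A\subset I$, take $z=\zeta(a^A(u))$, and let $K$ be the corresponding array. We have $\Av'|z|_1\le(dQ_A(u))^{1/2}\le d$. With $\sigma^A_{ij}$ defined for $V=V_J$, put
\[
\mu_{ij}=(\nabla u)_{ij}^2+\big((\sigma^A_{ij})^2\wedge1\big).
\]
We claim that
\begin{equation}\label{eq:bias}
\Av'K_{ij}^2\le\mu_{ij},\qquad |\Av'K_{ij}-(\nabla u)_{ij}|\le2\mu_{ij}.
\end{equation}
If $\sigma^A_{ij}>1$, this follows from $|K_{ij}|\le1$. If $\sigma^A_{ij}\le1$, the form $u'\mapsto u'_i-u'_j$ vanishes on the kernel of $Q_A$ in $V_J$. Then $\nabla(z\cdot v^A)_{ij}$ has mean $(\nabla u)_{ij}$ and variance at most $\sum_k(\nabla v^A_k)_{ij}^2\le(\sigma^A_{ij})^2$. The claim follows from $|\psi_1y|\le|y|$ and $|y-\psi_1y|\le y^2$.

By Lemma~\ref{lem:split} and \eqref{eq:looA}, $\Av_I\sum_{i<j\in B}w^B_{ij}\mu_{ij}\le6d$. Now decompose
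\[
\hat\varphi_I(u)-Q_I(u,h_0)=2\Av_I\Av'Z_B(K)+2\Av_I\inr{\Av'K-\nabla u,G}_B-\Delta_I(u,h_0).
\]
By \eqref{eq:pilotnoise}, \eqref{eq:bias} and Lemma~\ref{lem:split}, the three terms are bounded in absolute value by $12Ld+8(D_J+d+\Lambda_I)$, by $24Ld$ and by $L\sqrt d$. Hence, uniformly in $u$,
\[
|\hat\varphi_I(u)-Q_I(u,h_0)|\le\varepsilon_I:=45Ld+8D_J+8\Lambda_I .
\]

Let $f_I$ be a $Q_I$-projection of $h_0$ on $V_J$, so that $Q_I(u,f_I)=Q_I(u,h_0)$. By the minimality of $\tilde f_{I,J}$, we have $|Q_I(u,f_I-\tilde f_{I,J})|\le2\varepsilon_I$ for all such $u$. Therefore
\[
\big|a^I(h_0-\tilde f_{I,J})\big|_1\le\big(d\,Q_I(f_I-\tilde f_{I,J})\big)^{1/2}\le2\varepsilon_I .
\]
It remains to average over $I\subset[n]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

We work on the events of Lemmas~\ref{lem:agg} and~\ref{lem:pilot}. Fix $J$ with $|J|=s$, and put $b=\bar L$. Lemma~\ref{lem:agg} holds for all rules at once, so we may average it over the random rule
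\[
\pi(A)=\big(J,\ \zeta(a^A(h_0-\tilde f_{A,J}))\big).
\]
By Lemma~\ref{lem:pilot}, $\Av'\ell(\pi)\le90Ls+17D_J+16x$.

The mean of $f^A_{\pi(A)}$ is a $Q_A$-projection $f_A$ of $h_0$ on $V_J$, and the variance of $(\nabla f^A_{\pi(A)})_{ij}$ is at most $(\sigma^A_{ij})^2$. Since $|G_{ij}|\le b$, we have $(\psi_by-G_{ij})^2\le(y-G_{ij})^2\wedge4b^2$ for all real $y$. With $r_A=f_A-h_0$, it follows that
\[
\Av'\big(\psi_b\nabla f^A_{\pi(A)}-G\big)_{ij}^2\le\big((\nabla r_A)_{ij}^2\wedge4b^2\big)+4b^2\big((\sigma^A_{ij})^2\wedge1\big).
\]
Proposition~\ref{prop:loo} with $I=[n]$ and $c=2b$ gives
\[
\Av'\norm{\psi_bF_\pi-G}_*^2\le\tfrac12\inf_{f\in V_J}Q(f-h_0)+252\,b^2s .
\]
Lemma~\ref{lem:agg} now yields
\begin{equation}\label{eq:Khat}
2\norm{\hat K-G}_*^2\le\inf_{f\in V_J}Q(f-h_0)+CL(D_J+Ls+x).
\end{equation}

Let $u=\hat h-h_0$ and $\Delta=\Delta_{[n]}$. By \eqref{eq:hhat} and the Cauchy--Schwarz inequality,
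\begin{align*}
Q(u)&=2\inr{\hat K-G,\nabla u}_*-\Delta(h_0,u)\\
&\le\big(2\norm{\hat K-G}_*^2+\Delta(h_0)\big)^{1/2}\big(2\norm{\nabla u}_*^2+\Delta(u)\big)^{1/2}.
\end{align*}
The last factor equals $Q(u)^{1/2}$. By Lemma~\ref{lem:split}, we get $Q(u)\le2\norm{\hat K-G}_*^2+L^2$. Insert \eqref{eq:Khat}, use $D_J\le3s\log(eM/s)$, minimize over $J$ and divide by $n$. This proves Theorem~\ref{thm:main}.

The corollary follows from Maurey's argument, as in \cite{rt}. We may assume that $|\beta|_{1,n}>0$. Average $s$ independent copies of the random vector that equals $|\beta|_{1,n}\,\mathrm{sgn}(\beta_j)h_j/\norm{h_j}_n$ with probability $|\beta_j|\norm{h_j}_n/|\beta|_{1,n}$. The result is an $s$-sparse combination whose mean squared distance to $h_0$ is at most $\norm{h_\beta-h_0}_n^2+|\beta|_{1,n}^2/s$. \qed

\subsection{Proof of Theorem~\ref{thm:dep}}

We work on the event of Lemma~\ref{lem:agg}. Fix $J$ with $|J|=s$ and $f\in V_J$, and put $b=\bar L$. Choose $f'\in\mathcal N_{J,b}$ as in \eqref{eq:net}, and let $K=\psi_b\nabla f-\psi_b\nabla f'$. At each time, with $Y=Y^{[n]}$,
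\[
\sum_{i<j}\frac{Y^iY^j}{Y}|K_{ij}|\le\min\Big\{bY,\ \frac{s^2}{bY}\Big\}\le s .
\]
Hence
\[
\norm{\psi_b\nabla f'-G}_*^2\le\norm{\psi_b\nabla f-G}_*^2+4bs\le Q(f-h_0)+4bs .
\]
The bound on $|\mathcal N_{J,b}|$ gives $\ell(J,b,f')+\log b\le Cs\log(e(M\vee nL)/s)$. Since $G=\nabla h_0$, the final projection ensures that $Q(\check h-h_0)\le\norm{\hat K-G}_*^2$. Lemma~\ref{lem:agg} concludes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $D=s\log(eM/s)$. If $s>M/2$, replace $s$ by $\lfloor M/2\rfloor$, which divides $D$ by at most $3$. So we may assume that $q=\lfloor M/s\rfloor\ge2$.

Let $X=(\iota,\epsilon_1,\dots,\epsilon_q)$ have independent coordinates, with $\iota$ uniform on $[s]$ and each $\epsilon_j$ uniform on $\{0,1\}$. The dictionary consists of the $sq$ functions $\mathbf 1(\iota=k)\epsilon_j$, completed by zeros. For $\omega\in[q]^s$, the function $g_\omega=\delta\,\epsilon_{\omega_\iota}$ is an $s$-sparse combination. We take $\delta^2=c_2L^2(D+x)/n$, with $c_2$ fixed below. If $c$ is small enough, then $\delta\le L/2$.

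By Chernoff's bound, a proportion at most $q^{-s/6}$ of all words lies at Hamming distance less than $s/4$ from a given word. A greedy choice therefore gives a set $\Omega\subset[q]^s$ with pairwise distances at least $s/4$ and $|\Omega|\ge q^{s/6}$. In particular, $|\Omega|\ge2$ and $\log|\Omega|\ge c_1D$ for a numerical $c_1>0$.

\emph{Separation.} Take any of the laws indexed by $\Omega$, and any ordered pair $\omega\ne\omega'$ in $\Omega$. With probability at least $p=1/(16e)$, a given individual survives past time $1/L$ and has $g_\omega-g_{\omega'}=\delta$. So, outside an event of probability at most $e^{2D-np/8}$, every ordered pair has at least $np/2$ such individuals. This probability is at most $e^{-x}$ if $c$ is small enough. Outside that event, at each time $t\le1/L$, the vector $g_\omega-g_{\omega'}$ takes each of the values $\pm\delta$ on at least $np/2$ individuals at risk. Hence $\norm{g_\omega-g_{\omega'}}_n^2\ge p\delta^2/L$ for all pairs.

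\emph{Testing.} The Kullback--Leibler divergence between exponential laws with rates in $\{L/2,L/2+\delta\}$ is at most $4\delta^2/L^2$, and censoring does not increase it. So the divergences between the laws of the sample are at most $4c_2(D+x)$. Fix $c_2$ so that this is at most $\max(c_1D,x)/10$.

If $c_1D\ge x$, Fano's inequality shows that any estimator of $\omega$ errs with probability at least $1/2$ for some $\omega$. Otherwise, the Bretagnolle--Huber inequality gives an error probability of at least $e^{-x/10}/4$; see \cite[Chapter~2]{tsybakov} for both. As $x\ge3$, both quantities exceed $2e^{-x}$.

Apply this to the $g_\omega$ nearest to $h^*$. When this choice is wrong and separation holds, the loss of $h^*$ is at least $p\delta^2/(4L)=pc_2L(D+x)/(4n)$. For some $\omega$, this happens with probability at least $e^{-x}$. \qed

\subsection{Proof of Theorem~\ref{thm:lil}}

We use an optional stopping argument in the spirit of Farrell \cite{farrell}. We may assume that $0<\varrho\le\sqrt L/16$. Take $\lambda_0=L/2$, $h_0=\beta h_1$ with $0\le\beta\le L/2$, and $Y^1\equiv1$. Let $N^2$ be a Poisson process $\Pi$ of rate $L/2+\beta$, stopped at a stopping time $\tau$ of $\Pi$, and let $Y^2_t=\mathbf 1(t\le\tau)$. With $\beta^*=h^*(X_2)-h^*(X_1)$, the loss is $\tau(\beta^*-\beta)^2/4$.

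For $1\le k\le k_0=\lfloor\frac12\log_{16}L\rfloor$, put $t_k=16^{k-k_0}$ and $\epsilon_k=2\sqrt{\varrho L/t_k}$. Let $\beta^*_k$ be the value of $\beta^*$ when $\tau=t_k$, and let $m_k$ be its median with respect to $N^1$. Then $m_k$ is a function of $\Pi$ on $[0,t_k]$, and this function does not depend on $\beta$.

Given $\beta$, let $\tau$ be the first $t_k$ with $|m_k-\beta|>\epsilon_k$, and $\tau=1$ if there is none. If there is one, the loss exceeds $\varrho L$ with conditional probability at least $1/2$ given $\Pi$. The hypothesis therefore implies that, for every $\beta\in[0,L/2]$,
\[
\P_\beta\big(|m_k-\beta|\le\epsilon_k\text{ for all }k\big)\ge1/2 .
\]

Let $E_k$ be the event that $k$ is the first index with $|m_k|>2\epsilon_k$, and let $\beta_k=4\epsilon_k\le L/2$. Since $\epsilon_j\ge4\epsilon_k$ for $j<k$, the last display gives $\P_{\beta_k}(E_k)\ge1/2$. The event $E_k$ depends only on $\Pi$ on $[0,t_k]$. On this interval, the divergence of $\P_{\beta_k}$ from $\P_0$ is at most $2t_k\beta_k^2/L=128\varrho$. By data processing,
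\[
\tfrac12\log\big(1/\P_0(E_k)\big)-\log2\le128\varrho .
\]
The events $E_k$ are disjoint, so $k_0\le4e^{256\varrho}$, which proves the claim. \qed

\begin{thebibliography}{99}\small

\bibitem{aalen} O.~Aalen. A model for nonparametric regression analysis of counting processes. In \emph{Lecture Notes in Statistics} 2, Springer, 1980.

\bibitem{abgk} P.~K. Andersen, \O.~Borgan, R.~D. Gill and N.~Keiding. \emph{Statistical Models Based on Counting Processes}. Springer, 1993.

\bibitem{blt} P.~C. Bellec, G.~Lecu\'e and A.~B. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.} 46, 2018.

\bibitem{cg} O.~Catoni and I.~Giulini. Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747.

\bibitem{cgg} F.~Comte, S.~Ga\"iffas and A.~Guilloux. Adaptive estimation of the conditional intensity of marker-dependent counting processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47, 2011.

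\bibitem{drxz} D.~Dai, P.~Rigollet, L.~Xia and T.~Zhang. Aggregation of affine estimators. \emph{Electron. J. Stat.} 8, 2014.

\bibitem{drz} D.~Dai, P.~Rigollet and T.~Zhang. Deviation optimal learning using greedy $Q$-aggregation. \emph{Ann. Statist.} 40, 2012.

\bibitem{fgl} X.~Fan, I.~Grama and Q.~Liu. Exponential inequalities for martingales with applications. \emph{Electron. J. Probab.} 20, 2015.

\bibitem{farrell} R.~H. Farrell. Asymptotic behavior of expected sample size in certain one sided tests. \emph{Ann. Math. Statist.} 35, 1964.

\bibitem{fw} J.~Forster and M.~K. Warmuth. Relative expected instantaneous loss bounds. \emph{J. Comput. System Sci.} 64, 2002.

\bibitem{GG09} S.~Ga\"iffas and A.~Guilloux. Learning and adaptive estimation for marker-dependent counting processes. arXiv:0909.5342.

\bibitem{GG} S.~Ga\"iffas and A.~Guilloux. High-dimensional additive hazards models and the Lasso. \emph{Electron. J. Stat.} 6:522--546, 2012. arXiv:1106.4662.

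\bibitem{hrr} N.~R. Hansen, P.~Reynaud-Bouret and V.~Rivoirard. Lasso and probabilistic inequalities for multivariate point processes. \emph{Bernoulli} 21, 2015.

\bibitem{haussler} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 1995.

\bibitem{huang} J.~Huang, T.~Sun, Z.~Ying, Y.~Yu and C.-H. Zhang. Oracle inequalities for the Lasso in the Cox model. \emph{Ann. Statist.} 41, 2013.

\bibitem{lemler} S.~Lemler. Oracle inequalities for the Lasso in the high-dimensional Aalen multiplicative intensity model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 2016.

\bibitem{linying} D.~Y. Lin and Z.~Ying. Semiparametric analysis of the additive risk model. \emph{Biometrika} 81, 1994.

\bibitem{linlv} W.~Lin and J.~Lv. High-dimensional sparse additive hazards regression. \emph{J. Amer. Statist. Assoc.} 108, 2013.

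\bibitem{mvz} J.~Mourtada, T.~Va\v skevi\v cius and N.~Zhivotovskiy. Distribution-free robust linear regression. arXiv:2102.12919.

\bibitem{rt} P.~Rigollet and A.~B. Tsybakov. Exponential screening and optimal rates of sparse estimation. \emph{Ann. Statist.} 39, 2011.

\bibitem{tsybakov} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{zszh} H.~Zhang, L.~Sun, Y.~Zhou and J.~Huang. Oracle inequalities and selection consistency for weighted Lasso in high-dimensional additive hazards model. \emph{Statist. Sinica} 27:1903--1920, 2017.

\bibitem{zwj} Y.~Zhang, M.~J. Wainwright and M.~I. Jordan. Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. In \emph{Proc. COLT}, 2014.

\end{thebibliography}

\end{document}
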